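\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Equipartition along exhaustions and enumerations]{The Shannon-McMillan-Breiman theorem along arbitrary hyperfinite exhaustions and along enumerations of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nevo and Pogorzelski proved a Shannon-McMillan-Breiman theorem for actions of countable groups, in which a finite partition is refined along random sets given by a cocycle on a hyperfinite equivalence relation. We prove that convergence holds for every measure-preserving action, every cocycle, every hyperfinite exhaustion and every countable partition of finite entropy. We also answer their questions on mean convergence in the auxiliary variable and on the existence of injective cocycles with ergodic extensions.

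We then remove the auxiliary relation. Every countable group which is not of finite exponent, for instance a free group, has an enumeration $g_1,g_2,\dots$ such that, for all actions and all partitions $\cP$ of finite entropy, the normalized information functions of $g_1^{-1}\cP\vee\dots\vee g_N^{-1}\cP$ converge almost everywhere. For ergodic actions the limit is an orbital entropy.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{The case of free groups}
We prove two equipartition theorems for probability-measure-preserving (p.m.p.) actions of countable groups, Theorems~\ref{thm:A} and~\ref{thm:B}. We first record what they say about the free group $\FF_r$, $2\le r<\infty$.

For a countable partition $\cP$ of a standard probability space $(X,\lambda)$, let $\cP(x)$ be the atom containing $x$. The information function is $\cJ(\cP)(x)=-\log\lambda(\cP(x))$, and its integral is the entropy $H(\cP)$. Let $\nu$ be the uniform measure on the boundary $\partial\FF_r$, and let $B^\eta_{2n}$ be the horospherical balls attached to $\eta\in\partial\FF_r$ (see \S\ref{sec:free}).

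\begin{Theorem}\label{thm:free}
There is an enumeration $g_1,g_2,\dots$ of $\FF_r$ such that the following holds for every p.m.p.\ action of $\FF_r$ on $(X,\lambda)$ and every countable partition $\cP$ with $H(\cP)<\infty$.
\begin{enumerate}[(i)]
\item The sequence $|B_{2n}^\eta|^{-1}\cJ\big(\bigvee_{g\in B^\eta_{2n}}g\cP\big)(x)$ converges for almost every $(x,\eta)$. If $\cP$ is finite, it also converges in $L^1(\partial\FF_r,\nu)$ for almost every $x$.
\item The sequence $N^{-1}\cJ\big(\bigvee_{i=1}^Ng_i^{-1}\cP\big)$ converges almost everywhere and in $L^1(X)$ to an invariant function.
\end{enumerate}
\end{Theorem}

\subsection{Historical background}
For a single transformation, almost sure equipartition is due to Breiman \cite{Br57} for finite partitions and to Chung \cite{Ch61} for countable partitions of finite entropy. For amenable groups, Kieffer \cite{Ki75} proved mean convergence. Pointwise convergence was obtained by Ornstein and Weiss \cite{OW83} for regular F{\o}lner sequences, and by Lindenstrauss \cite{Li01} and Weiss \cite{We03} for tempered ones.

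Danilenko \cite{Da01} defined the entropy of a partition relative to a cocycle on a hyperfinite relation, and Danilenko and Park \cite{DP02} proved the corresponding mean convergence theorem. Nevo and Pogorzelski \cite{NP21} established pointwise convergence in this setting, under hypotheses listed below, and so reached non-amenable groups. In \cite{NP23} they treated partitions of finite entropy along random almost geodesics in hyperbolic groups. In both papers the refining sets depend on an auxiliary random point, and the exceptional set of such points may depend on the action. They point out in \cite[\S1.2]{NP23} that no convergence theorem was then known along a fixed sequence of sets in a non-amenable group, apart from sets lying in an amenable subgroup.

\subsection{Cocycle extensions and orbital entropy}
Let a countable group $\Gamma$ act on $(X,\lambda)$ preserving $\lambda$, and let $\cP$ be a countable partition of $X$. For finite $F\subset\Gamma$ put $\cP^F=\bigvee_{g\in F}g^{-1}\cP$ and $J_F=\cJ(\cP^F)$, with $J_\emptyset=0$. Then
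\begin{equation}\label{eq:basic}
J_{Fa}(x)=J_F(ax)\quad(a\in\Gamma),\qquad J_F\le J_{F'}\quad(F\subset F').
\end{equation}

Let $\cR$ be a p.m.p.\ Borel equivalence relation on a standard probability space $(Y,\nu)$. A \emph{hyperfinite exhaustion} is an increasing sequence of Borel subrelations $\cR_n$ with finite classes whose union is $\cR$, up to a null set. It is \emph{bounded} if $|\cR_n(y)|$ is bounded in $y$ for each $n$. A \emph{cocycle} is a measurable map $\alpha:\cR\to\Gamma$ with $\alpha(w,y)=\alpha(w,z)\alpha(z,y)$. It is \emph{class injective} if $\alpha(\cdot,y)$ is injective for almost every $y$. The \emph{extended relation} $\cR^X$ on $X\times Y$ has the classes $\{(\alpha(z,y)x,z):z\in\cR(y)\}$, and it preserves $\lambda\times\nu$. Set
\[
F_n(y)=\{\alpha(z,y):z\in\cR_n(y)\},\qquad U_n(x,y)=\frac{J_{F_n(y)}(x)}{|\cR_n(y)|}.
\]
For $H(\cP)<\infty$, the \emph{orbital entropy} $h^*_\cP(\alpha)$ is the limit of $\int U_n\,d(\lambda\times\nu)$ along any bounded exhaustion \cite{Da01}.

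\subsection{The theorem for hyperfinite exhaustions}

\begin{Theorem}\label{thm:A}
Let $\Gamma\curvearrowright(X,\lambda)$ be a p.m.p.\ action, $\cR$ a hyperfinite p.m.p.\ relation, $\alpha:\cR\to\Gamma$ a cocycle, and $\cP$ a countable partition with $H(\cP)<\infty$. There is an $\cR^X$-invariant function $h_\cP$, with integral $h^*_\cP(\alpha)$, such that every hyperfinite exhaustion of $\cR$ has the following properties.
\begin{enumerate}[(i)]
\item $U_n\to h_\cP$ almost everywhere, in $L^1(X\times Y)$, and in $L^1(X)$ for almost every $y$.
\item $(\lambda\times\nu)\{\sup_nU_n>t\}\le(H(\cP)+1)/t$ for all $t>0$.
\item If $\cJ(\cP)\in L\log L$, in particular if $\cP$ is finite, then $\sup_nU_n$ is integrable, and $U_n(x,\cdot)\to h_\cP(x,\cdot)$ in $L^1(Y)$ for almost every $x$.
\end{enumerate}
\end{Theorem}

We make three comments on the relation to \cite{NP21}.

1) The main theorem of \cite{NP21} gives almost everywhere convergence when $\cP$ is finite, the action is free and ergodic, $\alpha$ is class injective, $\cR^X$ is ergodic, and the exhaustion is bounded with $\operatorname{ess\,inf}_y|\cR_n(y)|/\log n\to\infty$. Theorem~\ref{thm:A} needs none of these assumptions, and \eqref{eq:limit} below gives a formula for the limit. We follow Breiman's martingale method. A Borel linear order on $Y$ supplies a notion of past, in the spirit of Kieffer's random orders \cite{Ki75}.

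2) Convergence in $L^1(Y)$ for almost every $x$ was left open in \cite{NP21}. Part (iii) proves it. Proposition~\ref{prop:counter} shows that finite entropy alone does not suffice for this conclusion.

3) If $\cR^X$ is ergodic, the limit is the constant $h^*_\cP(\alpha)$. It is asked in \cite{NP21} whether a class injective cocycle can achieve this ergodicity for all ergodic actions of a given group, and strongly mixing actions are treated there by an argument of Kechris. Without the requirement of injectivity, such cocycles are provided by Bowen and Nevo \cite[Thm.~6.1]{BN15}. The answer is affirmative.

\begin{Proposition}\label{prop:wm}
Every countably infinite group $\Gamma$ admits a class injective cocycle $\alpha:\cR\to\Gamma$ on a hyperfinite p.m.p.\ relation such that $\cR^X$ is ergodic for every ergodic p.m.p.\ action $\Gamma\curvearrowright X$.
\end{Proposition}

\subsection{The theorem for enumerations}
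In the classical theorem there is no auxiliary space, and the partition is refined by one translate at a time. Our second theorem recovers both features. A group has \emph{finite exponent} if the orders of its elements are finite and bounded.

\begin{Theorem}\label{thm:B}
Let $\Gamma$ be a countable group which is not of finite exponent. There are an enumeration $g_1,g_2,\dots$ of $\Gamma$, without repetitions, and a class injective cocycle $\alpha$ from a hyperfinite p.m.p.\ relation to $\Gamma$, with the following property. For every p.m.p.\ action $\Gamma\curvearrowright(X,\lambda)$ and every countable partition $\cP$ with $H(\cP)<\infty$, the limit
\[
h=\lim_{N\to\infty}\frac1N\,\cJ\big(g_1^{-1}\cP\vee\dots\vee g_N^{-1}\cP\big)
\]
exists almost everywhere and in $L^1(X)$. It is $\Gamma$-invariant, and $\int h\,d\lambda=h^*_\cP(\alpha)$.
\end{Theorem}

For an ergodic action the limit is therefore $h^*_\cP(\alpha)$. If the action is also essentially free, the infimum of this number over generating partitions is the Rokhlin entropy. The latter fact holds for any class injective cocycle, and is derived in \cite{NP21} from an inequality of Seward \cite{Se16}.

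The assumption on the exponent is used once, to find long progressions $e,b,b^2,\dots$ in $\Gamma$. We do not know whether Theorem~\ref{thm:B} holds for all infinite groups of finite exponent.

\section{Hyperfinite relations and martingales}

Fix a hyperfinite exhaustion $(\cR_n)$, and for $f\in L^1(X\times Y)$ put
\[
\EE_nf(x,y)=\frac1{|\cR_n(y)|}\sum_{z\in\cR_n(y)}f(\alpha(z,y)x,z).
\]
This is the average over the classes of a finite p.m.p.\ subrelation of $\cR^X$, so it is the conditional expectation onto the invariant sets of that subrelation. These $\sigma$-algebras decrease to that of the $\cR^X$-invariant sets, whose conditional expectation we call $\EE_\infty$. Thus $(\EE_nf)$ is a reversed martingale with limit $\EE_\infty f$. We need two classical facts, Hunt's lemma and the inequality of Chung and Neveu.

\begin{Lemma}\label{lem:hunt}
If $f_n\to f$ almost everywhere and $\sup_n|f_n|\in L^1$, then $\EE_nf_n\to\EE_\infty f$ almost everywhere and in $L^1$.
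\end{Lemma}

\begin{proof}
The functions $w_m=\sup_{n\ge m}|f_n-f|$ decrease to $0$ in $L^1$. We have $\|\EE_n(f_n-f)\|_1\le\|w_n\|_1$, and $\limsup_n|\EE_n(f_n-f)|\le\EE_\infty w_m$ almost everywhere for each $m$.
\end{proof}

\begin{Lemma}\label{lem:chung}
Let $G_1\subset G_2\subset\cdots$ be finite subsets of $\Gamma$, and let $f_n=J_{G_n\cup\{e\}}-J_{G_n}$. Then $f_n$ converges almost everywhere to the conditional information $\cJ(\cP\mid\bigvee_n\cP^{G_n})$, and
\[
\lambda\{\sup\nolimits_nf_n>\cJ(\cP)+t\}\le e^{-t}\qquad(t>0).
\]
\end{Lemma}

\begin{proof}
On an atom $A\in\cP$ we have $f_n=-\log\lambda(A\mid\cP^{G_n})$, so the first assertion is martingale convergence. Let $\tau$ be the first $n$ with $\lambda(A\mid\cP^{G_n})<e^{-t}\lambda(A)$. Then $\lambda(A\cap\{\tau=n\})\le e^{-t}\lambda(A)\lambda\{\tau=n\}$. Sum over $n$ and then over $A$.
\end{proof}

\section{Proof of the theorem for hyperfinite exhaustions}

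\begin{proof}[Proof of Theorem~\ref{thm:A}]
A Borel injection of $Y$ into $[0,1]$ gives a Borel linear order $<$ on $Y$. Define
\[
G_n(y)=\{\alpha(z,y):z\in\cR_n(y),\ z<y\},\qquad f_n(x,y)=J_{G_n(y)\cup\{e\}}(x)-J_{G_n(y)}(x)\ge0.
\]
List $\cR_n(y)$ as $z_1<\dots<z_m$ and put $a_i=\alpha(z_i,y)$. Since $\cR_n(z_i)=\cR_n(y)$, the cocycle identity gives $G_n(z_i)a_i=\{a_1,\dots,a_{i-1}\}$. By \eqref{eq:basic},
\[
f_n(a_ix,z_i)=J_{\{a_1,\dots,a_i\}}(x)-J_{\{a_1,\dots,a_{i-1}\}}(x).
\]
Summing over $i$, whether or not the $a_i$ are distinct, we obtain
\begin{equation}\label{eq:chain}
U_n=\EE_nf_n.
\end{equation}

For fixed $y$ the sets $G_n(y)$ increase. By Lemma~\ref{lem:chung}, $f_n$ converges almost everywhere, and $f^*=\sup_nf_n$ satisfies
\begin{equation}\label{eq:tail}
\lambda\{x:f^*(x,y)>\cJ(\cP)(x)+t\}\le e^{-t}.
\end{equation}
In particular $\|f^*\|_1\le H(\cP)+1$. By \eqref{eq:chain} and Lemma~\ref{lem:hunt}, $U_n$ converges almost everywhere and in $L^1(X\times Y)$ to
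\begin{equation}\label{eq:limit}
h_\cP=\EE_\infty f_\infty,\qquad f_\infty(x,y)=\cJ\Big(\cP\,\Big|\bigvee_{z\in\cR(y),\,z<y}\alpha(z,y)^{-1}\cP\Big)(x).
\end{equation}
This function does not depend on the exhaustion. Its integral is $h^*_\cP(\alpha)$, by $L^1$-convergence.

By \eqref{eq:tail}, the functions $x\mapsto f^*(gx,z)$, for $g\in\Gamma$ and $z$ in an invariant conull set, form a uniformly integrable family in $L^1(X)$. Each $U_n(\cdot,y)$ is dominated by a convex combination of them. Hence $U_n(\cdot,y)$ converges in $L^1(X)$ for almost every $y$, and (i) is proved.

Since $U_n\le\EE_nf^*$, Doob's weak type inequality gives (ii). If $\cJ(\cP)\in L\log L$, then $f^*\in L\log L$ by \eqref{eq:tail}, and Doob's $L\log L$ inequality shows that $\sup_nU_n$ is integrable. Then $\sup_nU_n(x,\cdot)\in L^1(Y)$ for almost every $x$, and (iii) follows by dominated convergence.
\end{proof}

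\section{Almost invariant sets, injective cocycles and ergodic extensions}

\subsection{Almost invariant sets}
For a finitely supported complex measure $\sigma$ on $\Gamma$, let $\|\sigma\|_*$ be the supremum of $\|\pi(\sigma)\|$ over all unitary representations $\pi$. This norm is submultiplicative and at most the $\ell^1$-norm. For real $\sigma$ and a p.m.p.\ action, the operators
\[
A_\sigma f(x)=\sum_g\sigma(g)f(gx),\qquad A^*_\sigma f(x)=\sum_g\sigma(g)f(g^{-1}x)
\]
are mutually adjoint, have $L^2$-norm at most $\|\sigma\|_*$, and satisfy $A_{\sigma*\tau}=A_\tau A_\sigma$. We write $\beta_D$ for the uniform probability measure on a finite set $D$, and $A_D=A_{\beta_D}$.

The next lemma provides a substitute for F{\o}lner sets in any infinite group. The estimate \eqref{eq:tsirelson} in its proof is, for $\omega=-1$, a case of Tsirelson's bound \cite{Ci80}.

\begin{Lemma}\label{lem:sets}
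Let $\Gamma$ be infinite, let $K\ni e$ be finite and symmetric, and let $\varepsilon>0$. For all large $m$ there is $D\subset\Gamma$ with $|D|=4^m$ such that the sets $Ka$, $a\in D$, are pairwise disjoint and
\[
\|\delta_g*\beta_D-\beta_D\|_*\le\varepsilon\qquad(g\in K).
\]
Every right translate of $D$ has the same properties.
\end{Lemma}

\begin{proof}
Let $\mu=(\delta_e+\beta_K)/2$. In any unitary representation, $T=\pi(\mu)$ satisfies $0\le T\le1$. For a unit vector $\xi$,
\[
\sum_{g\in K}\|(\pi(g)-1)T^l\xi\|^2=4|K|\langle(1-T)T^{2l}\xi,\xi\rangle\le\frac{4|K|}{2l+1}.
\]
So for large $l$ the measure $\sigma=\mu^{*l}$ has $\|\delta_g*\sigma-\sigma\|_*\le\varepsilon/2$ for $g\in K$. Its weights are rational, so we may write $\sigma=R^{-1}\sum_{j\in\ZZ/R\ZZ}\delta_{s_j}$ with $R\ge2$, allowing repetitions. Let $S$ be its support.

Choose $a_1,c_1,\dots,a_m,c_m$ successively so that multiplication is injective on
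\[
(KS)\times\{e,a_1\}\times\{e,c_1\}\times\dots\times\{e,a_m\}\times\{e,c_m\}.
\]
Each choice has to avoid only finitely many elements. Let $W$ consist of the $4^m$ products $w=w_1\cdots w_m$ with $w_i\in\{e,a_i,c_i,a_ic_i\}$. Let $\ell(w)$ be the number of $i$ with $w_i=e$, taken modulo $R$, and put
\[
D=\{s_{\ell(w)}w:w\in W\}.
\]
A product $ks_{\ell(w)}w$ with $k\in K$ determines $w$, and then $k$. Thus $|D|=4^m$ and the sets $Ka$ are disjoint.

Put $\tau_i^\omega=\frac14(\omega\delta_e+\delta_{a_i}+\delta_{c_i}+\delta_{a_ic_i})$. Fourier inversion on $\ZZ/R\ZZ$ gives
\begin{equation}\label{eq:fourier}
\beta_D=\sum_{\omega^R=1}\Big(\frac1R\sum_j\omega^{-j}\delta_{s_j}\Big)*\tau_1^\omega*\dots*\tau_m^\omega.
\end{equation}
For unitaries $U,V$ and a unit vector $\xi$, we have
\[
\|((\omega+U)+(1+U)V)^*\xi\|^2\le2\|(\omega+U)^*\xi\|^2+2\|(1+U)^*\xi\|^2\le8+4|1+\omega|.
\]
Consequently there is $\theta<1$, depending only on $R$, with
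\begin{equation}\label{eq:tsirelson}
\|\tau_i^\omega\|_*\le\tfrac12\sqrt{2+|1+\omega|}\le\theta\qquad(\omega^R=1,\ \omega\ne1).
\end{equation}
The term $\omega=1$ in \eqref{eq:fourier} is $\sigma*\beta_W$, so $\|\beta_D-\sigma*\beta_W\|_*\le R\theta^m$. It suffices to take $R\theta^m\le\varepsilon/4$. The assertion on right translates is immediate.
\end{proof}

\subsection{Product cocycles}\label{sec:product}
Let $D_1,D_2,\dots$ be finite sets containing $e$ such that $F_n=D_1\cdots D_n$ has $|D_1|\cdots|D_n|$ elements for every $n$. Equip $Y=\prod_nD_n$ with the product of the uniform measures. Let $\cR_n$ relate the sequences which agree after the $n$-th coordinate, let $\cR=\bigcup_n\cR_n$, and define
\[
\alpha(z,y)=z_1\cdots z_n(y_1\cdots y_n)^{-1}\qquad((z,y)\in\cR_n).
\]
This is a well-defined class injective cocycle. Since $F_n(y)$ is a right translate of $F_n$,
\begin{equation}\label{eq:orb}
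h^*_\cP(\alpha)=\lim_nH(\cP^{F_n})/|F_n|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:wm}]
Start with $F_0=\{e\}$. Inductively choose finite symmetric sets $K_{n-1}\supset F_{n-1}$ increasing to $\Gamma$, and take $D_n\ni e$ from Lemma~\ref{lem:sets} with $K=K_{n-1}$ and $\varepsilon=1/n$. Let $\alpha$ be the resulting product cocycle.

In an ergodic action, the constants and the coboundaries $w\circ g-w$ span a dense subspace of $L^2(X)$. Hence $A_{D_n}f\to\int f\,d\lambda$ in $L^2$ for every $f\in L^2$. For fixed $k$ the same holds for $A_{D_{k+1}\cdots D_n}$, which is within $1/n$ of $A_{D_n}$ in norm. Now let $\Phi(x,y)=f(x)\one\{y_1=d_1,\dots,y_k=d_k\}$ and $f'(x)=f(d_1\cdots d_kx)$. For $n>k$,
\[
\EE_n\Phi(x,y)=|F_k|^{-1}(A_{D_{k+1}\cdots D_n}f')\big((y_1\cdots y_n)^{-1}x\big),
\]
and this tends to a constant in $L^2(X\times Y)$. Such functions $\Phi$ span a dense subspace, so $\cR^X$ is ergodic.
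\end{proof}

\section{Pointwise covering lemmas}\label{sec:cover}

For Theorem~\ref{thm:B} we need a mode of convergence which survives averaging over much larger sets. In this section we fix a p.m.p.\ action, with invariant $\sigma$-algebra $\cI$, and finite symmetric sets
\[
\{e\}=K_0\subset K_1\subset\cdots,\qquad K_n^3\subset K_{n+1},\qquad\bigcup_nK_n=\Gamma.
\]
For $\Omega\subset X$ we write $K\Omega=\bigcup_{g\in K}g\Omega$. All integrals are with respect to $\lambda$.

\begin{Definition}\label{def:neg}
A sequence $(f_n)$ in $L^1(X)$ is \emph{negligible} if for every $\delta>0$ there is a set $\Omega$ with $\lambda(\Omega)\ge1-\delta$ such that
\[
\sum_n\int_{K_{n+d}\Omega}(|f_n|-\delta)^+<\infty\qquad\text{for every }d\ge0.
\]
\end{Definition}

Sequences with $\sum\|f_n\|_1<\infty$ are negligible, and so are linear combinations of negligible sequences. If $(f_n)$ is negligible, so are $(|f_n|)$ and $(f_{n-1})$.

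\begin{Lemma}\label{lem:neg}
Let $(f_n)$ be negligible.
\begin{enumerate}[(i)]
\item If $\tau_n$ is a probability measure on $K_n$, then $(A_{\tau_n}f_n)$ is negligible.
\item If $b_n^i\in K_n$ for $0\le i<L_n$, then $\max_{1\le t\le L_n}\frac1t\sum_{i=0}^{t-1}|f_n(b_n^ix)|\to0$ almost everywhere. In particular $f_n\to0$ almost everywhere.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $\delta$ and $\Omega$ as in the definition, and put $p_n=(|f_n|-\delta)^+$. For (i), use $(|A_{\tau_n}f_n|-\delta)^+\le A_{\tau_n}p_n$ and $\int_{K_{n+d}\Omega}A_{\tau_n}p_n\le\int_{K_{n+d+1}\Omega}p_n$.

For $x\in\Omega$, the maximum in (ii) is at most $\delta$ plus the Birkhoff maximal function of $\one_{K_n\Omega}\,p_n$ for the transformation $b_n$. The latter exceeds $\delta$ on a set of measure at most $\delta^{-1}\int_{K_n\Omega}p_n$. By Borel--Cantelli, the upper limit in (ii) is at most $2\delta$ almost everywhere on $\Omega$. Let $\delta\to0$.
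\end{proof}

In the next two lemmas, $v_0,v_1,\dots$ are non-negative functions with $V=\sum_k\|v_k\|_1<\infty$.

\begin{Lemma}\label{lem:shell}
Suppose that $0\le f_n\le\sum_kA_{\tau_{n,k}}v_k$, where each $\tau_{n,k}$ is a probability measure on $K_n$. Then for every measurable $\Omega$ and every $d\ge0$,
\[
\sum_n\int_{K_{n+d}\Omega\setminus K_n^2\Omega}f_n\le(d+1)V.
\]
\end{Lemma}

\begin{proof}
Each $g\in K_n$ maps $K_{n+d}\Omega\setminus K_n^2\Omega$ into $K_{n+d+1}\Omega\setminus K_n\Omega$. So the $n$-th term is at most the integral of $\sum_kv_k$ over the latter set. A point lies in at most $d+1$ of these sets.
\end{proof}

Put $\varepsilon_n=8^{-n}/|K_{n-1}^3|$. Call an array of probability measures $\sigma_{n,k}$, $0\le k<n$, \emph{admissible} if $\sigma_{n,k}$ is supported in $K_n$ and
\begin{equation}\label{eq:adm}
\|\delta_g*\sigma_{n,k}-\sigma_{n,0}\|_*\le\varepsilon_n\qquad(g\in K_{n-1}^3).
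\end{equation}
The following covering lemma works downward from the largest scale, as in \cite{Li01}. On $\ZZ$, the idea that $L^2$-smallness along a sparse sequence of scales yields an $L^1$ theorem appears in the work of LaVictoire \cite{La11}.

\begin{Lemma}\label{lem:cover}
Let $(\sigma_{n,k})$ be admissible, let $f_n=\sum_{k<n}A_{\sigma_{n,k}}v_k$, and let $t,\kappa>0$. There is a set $\Omega$ with $\lambda(X\setminus\Omega)\le3V/t+\kappa$ and $\sum_n\int_{K_n^2\Omega}(f_n-t)^+<\infty$.
\end{Lemma}

\begin{proof}
Let $B_n=\{f_n>t\}$ and $\psi_{n,k}=A^*_{\sigma_{n,k}}\one_{B_n}$. We have $\psi_{n,k}\circ g=A^*_{\delta_{g^{-1}}*\sigma_{n,k}}\one_{B_n}$, so \eqref{eq:adm} gives $\|\psi_{n,k}\circ g-\psi_{n,0}\|_1\le\varepsilon_n$ for $g\in K_{n-1}^3$. Hence, outside a set of measure at most $n4^{-n}$,
\begin{equation}\label{eq:flat}
\psi_{n,k}(gx)\le\psi_{n,0}(x)+2^{-n}\qquad\text{for all }g\in K_{n-1}^3,\ k<n.
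\end{equation}
Choose $N\ge1$ so that the set $X'$ on which \eqref{eq:flat} holds for all $n\ge N$ has measure at least $1-\kappa$. Fix $M\ge N$, and for $N\le n\le M$ define
\[
\Omega_n=\Big\{x\in X':\sum_{n<m\le M}\psi_{m,0}(x)\le1\Big\},\qquad C_n=B_n\cap K_n^2\Omega_n.
\]
We claim that for every $k$,
\begin{equation}\label{eq:overlap}
\sum_{N\le n\le M,\ n>k}A^*_{\sigma_{n,k}}\one_{C_n}\le3.
\end{equation}
At a point $x'$ where the sum is non-zero, let $n$ be the first index with a non-zero term. That term is at most $1$, and $x'=gx$ for some $g\in K_n^3$ and $x\in\Omega_n$. By \eqref{eq:flat}, the term of index $m>n$ is at most $\psi_{m,k}(gx)\le\psi_{m,0}(x)+2^{-m}$. These bounds sum to at most $2$, which proves the claim.

Integrating \eqref{eq:overlap} against $v_k$ and summing over $k$, we get
\begin{equation}\label{eq:mass}
t\sum_{n=N}^M\lambda(C_n)\le\sum_{n=N}^M\int_{C_n}f_n\le3V.
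\end{equation}

Suppose that $x\in X'$ and $\sum_{m=N}^M\psi_{m,0}(x)>1$. Let $n_1$ be the largest index with $\sum_{m=n_1}^M\psi_{m,0}(x)>1$. For $n_1\le n\le M$ we have $x\in\Omega_n$, so $B_n$ and $C_n$ agree on $K_nx$, and $\psi_{n,0}(x)=A^*_{\sigma_{n,0}}\one_{C_n}(x)$. Therefore $\sum_{n=N}^MA^*_{\sigma_{n,0}}\one_{C_n}(x)>1$. By \eqref{eq:mass} and Markov's inequality, such points $x$ form a set of measure at most $3V/t$.

Letting $M\to\infty$, we see that $\Omega=\{x\in X':\sum_{m\ge N}\psi_{m,0}(x)\le1\}$ has the required measure. It is contained in $\Omega_n$ for all $n$ and $M$, so \eqref{eq:mass} gives $\sum_{n\ge N}\int_{B_n\cap K_n^2\Omega}f_n\le3V$.
\end{proof}

\begin{Proposition}\label{prop:conv}
Let $(\sigma_{n,k})$ be admissible, let $v_k$ be real functions with $\sum_k\|v_k\|_1<\infty$, and put $h=\sum_k\EE(v_k\mid\cI)$. Then the sequence $\sum_{k<n}A_{\sigma_{n,k}}v_k-h$ is negligible.
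\end{Proposition}

\begin{proof}
Fix $\delta>0$. Invariant $L^2$-functions and coboundaries $w\circ g-w$ with $w\in L^2$ span a dense subspace of $L^1$. Write $v_k=v_k'+v_k''$, where the $v_k'$ lie in this span, all but finitely many of them vanish, and $V=\sum\|v_k''\|_1\le\delta^2/16$. Split $h=h'+h''$ accordingly.

By \eqref{eq:adm}, $\|A_{\sigma_{n,k}}(w\circ g-w)\|_2\le2\varepsilon_n\|w\|_2$ for large $n$. So the functions $\sum_{k<n}A_{\sigma_{n,k}}v_k'-h'$ have summable $L^1$-norms.

The remainder is bounded in absolute value by $f_n+|h''|$, where $f_n=\sum_{k<n}A_{\sigma_{n,k}}|v_k''|$. Take $\Omega$ from Lemma~\ref{lem:cover} with $t=\kappa=\delta/2$, and remove from it the invariant set $\{|h''|>\delta/2\}$. Then $\lambda(X\setminus\Omega)\le8V/\delta+\delta/2\le\delta$. On $K_{n+d}\Omega$ we have $(f_n+|h''|-\delta)^+\le(f_n-\delta/2)^+$. The integrals of the right side over $K_{n+d}\Omega$ are summable by Lemmas~\ref{lem:shell} and~\ref{lem:cover}.
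\end{proof}

\section{Proof of the theorem for enumerations}

Each stage of the enumeration has two halves. The first follows a progression, so that its initial segments are controlled by Birkhoff's maximal inequality. The second follows a set from Lemma~\ref{lem:sets}, and this forces invariance under all of $\Gamma$.

\subsection{Construction of the sequence}
Write $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ and put $F_0=K_0=\{e\}$. Given $F_{n-1}\subset K_{n-1}$, proceed as follows.
\begin{enumerate}[(1)]
\item Apply Lemma~\ref{lem:sets} with $K=K_{n-1}^4$ and $\varepsilon=\varepsilon_n/2$. This gives a set $D_n'$ of even cardinality $L_n\ge4^n$.
\item Choose $b_n$ with $b_n^i\notin F_{n-1}^{-1}F_{n-1}$ for $0<i<L_n$, and put $Z_n=\{b_n^i:0\le i<L_n\}$. Such an element exists because $\Gamma$ has arbitrarily large (possibly infinite) cyclic subgroups, and in a cyclic group an equation $b^i=c$ has at most $i$ solutions.
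\item Replace $D_n'$ by a right translate for which $F_{n-1}D_n'$ misses $F_{n-1}Z_n$. Put $D_n=Z_n\sqcup D_n'$ and $F_n=F_{n-1}D_n$.
\item Choose a finite symmetric set $K_n\supset F_n\cup K_{n-1}^3\cup\{\gamma_n\}$.
\end{enumerate}
The sets $F_{n-1}a$, $a\in D_n$, are disjoint, so $|F_n|=2L_n|F_{n-1}|$. Let $\alpha$ be the product cocycle of \S\ref{sec:product}. We use \S\ref{sec:cover} with these sets $K_n$. The array
\[
\sigma_{n,k}=\beta_{D_{k+1}}*\dots*\beta_{D_{n-1}}*\beta_{D_n'}
\]
is admissible. Indeed, $\sigma_{n,k}$ is supported in $F_n$, and for $g\in K_{n-1}^3$ the measure $\delta_g*\sigma_{n,k}$ is an average of left translates of $\beta_{D_n'}$ by elements of $K_{n-1}^4$.

List $D_n$ as $a_{n,1},\dots,a_{n,2L_n}$, with $a_{n,i}=b_n^{i-1}$ for $i\le L_n$. List $F_n$ as $F_{n-1}a_{n,1},F_{n-1}a_{n,2},\dots$, using the list of $F_{n-1}$ in each block. Since $a_{n,1}=e$, each list extends the previous one. We obtain a sequence of distinct elements $g_1',g_2',\dots$, and we set
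\[
I(N,M)=\{g_i':N<i\le M\}.
\]
The elements which this sequence misses will be inserted at the end of the proof.

\subsection{Two information inequalities}
Fix an action and a partition $\cP$ with $H(\cP)<\infty$. If $G=G_1\cup\dots\cup G_l$ is finite, then
\begin{equation}\label{eq:sub}
\int\exp\Big(J_G-\sum_iJ_{G_i}\Big)\le1.
\end{equation}
Indeed, a non-null atom $P_1\cap\dots\cap P_l$ with $P_i\in\cP^{G_i}$ contributes $\prod_i\lambda(P_i)$ to the integral. As in Algoet and Cover \cite{AC88}, we use this through Markov's inequality:
\begin{equation}\label{eq:markov}
\lambda\Big\{J_G>\sum_iJ_{G_i}+4\log M\Big\}\le M^{-4}\qquad(M\ge1).
\end{equation}
The second inequality is a variant of one of Barron \cite{Ba85}.

\begin{Lemma}\label{lem:barron}
Let $F$ and $\emptyset=G_0\subset\dots\subset G_m$ be finite sets, and put $\rho_i=J_F+J_{G_i}-J_{F\cup G_i}$. Then $\rho^*=\max_{0\le i\le m}\rho_i$ is non-negative and $\int\rho^*\le2\int\rho_m+4$.
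\end{Lemma}

\begin{proof}
We have $\rho_0=0$. On a non-null atom $P\cap Q$, with $P\in\cP^F$ and $Q\in\cP^{G_i}$, the function $e^{-\rho_i}$ equals $\lambda(P)\lambda(Q)/\lambda(P\cap Q)$. Hence $(e^{-\rho_i})$ is a supermartingale for the partitions $\cP^{F\cup G_i}$. Stopping at the first $i$ with $\rho_i>s$ gives $\int_{\{\rho^*>s\}}e^{-\rho_m}\le e^{-s}$. Therefore
\[
\lambda\{\rho^*>s\}\le\lambda\{\rho_m>s/2\}+e^{-s/2}.
\]
Integration over $s>0$ yields $\int\rho^*\le2\int\rho_m^++2$. Finally, $\int\rho_m^-\le\int e^{-\rho_m}\le1$.
\end{proof}

\subsection{The complete stages}
Put
\[
u_n=J_{F_n}/|F_n|,\qquad\bar u_n=\int u_n,\qquad v_0=u_0,\qquad v_n=u_n-A_{D_n}u_{n-1}.
\]
By \eqref{eq:basic}, $|F_n|v_n=J_{F_n}-\sum_{a\in D_n}J_{F_{n-1}a}$. So \eqref{eq:sub} gives $\int v_n^+\le1/|F_n|$, and
\[
\|v_n\|_1\le2/|F_n|+\bar u_{n-1}-\bar u_n.
\]
The non-negative sequence $\bar u_n$ decreases, by subadditivity of entropy. Thus $\sum\|v_n\|_1<\infty$. Define
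\[
h=\sum_k\EE(v_k\mid\cI)=\lim_n\EE(u_n\mid\cI)\ge0.
\]
This function is invariant, and $\int h=h^*_\cP(\alpha)$ by \eqref{eq:orb}.

\begin{Lemma}\label{lem:un}
The sequence $(u_n-h)$ is negligible.
\end{Lemma}

\begin{proof}
Iterating the definition of $v_n$ gives
\begin{equation}\label{eq:expand}
u_n=v_n+\sum_{k<n}A_{D_{k+1}\cdots D_n}v_k,\qquad A_{D_n'}u_{n-1}=\sum_{k<n}A_{\sigma_{n,k}}v_k.
\end{equation}
By Proposition~\ref{prop:conv}, the sequence $w_n=\frac12(A_{D_n'}u_{n-1}-h)+v_n$ is negligible. Since $|Z_n|=|D_n'|$,
\[
u_n-h=\tfrac12A_{Z_n}(u_{n-1}-h)+w_n.
\]
Fix $\delta>0$, take $\Omega$ from Definition~\ref{def:neg} for $(w_n)$, and put $p_n=(|u_n-h|-2\delta)^+$. Then $p_n\le\frac12A_{Z_n}p_{n-1}+(|w_n|-\delta)^+$. Since $Z_nK_n^2\subset K_{n+1}$, the numbers $s_n=\int_{K_n^2\Omega}p_n$ satisfy
\[
s_n\le\frac12s_{n-1}+\frac12\int_{K_{n+1}\Omega\setminus K_{n-1}^2\Omega}p_{n-1}+\int_{K_{n+1}\Omega}(|w_n|-\delta)^+.
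\]
By \eqref{eq:expand}, Lemma~\ref{lem:shell} applies to $(p_n)$, with the functions $h,|v_0|,|v_1|,\dots$. Both integrals on the right are thus summable in $n$, and so $\sum s_n<\infty$. A second use of Lemma~\ref{lem:shell} gives $\sum_n\int_{K_{n+d}\Omega}p_n<\infty$ for every $d$.
\end{proof}

\subsection{Arbitrary initial segments}

\begin{Lemma}\label{lem:upper}
For almost every $x$, as $M\to\infty$ and uniformly in $0\le N\le M$,
\[
J_{I(N,M)}(x)\le(M-N)h(x)+o(M).
\]
\end{Lemma}

\begin{proof}
Let $|F_{n-1}|<M\le|F_n|$ with $n\ge2$, and put $t=\lceil M/|F_{n-1}|\rceil$. Then $t\le2L_n$ and $t|F_{n-1}|\le2M$. Round $N$ down and $M$ up to multiples $N'$ and $M'$ of $|F_{n-2}|$. This changes them by $o(M)$, because $L_{n-1}\to\infty$.

The set $I(N',M')$ is a disjoint union of blocks $F_{n-2}aa_{n,i}$ with $a\in D_{n-1}$ and $i\le t$. The information function of such a block is
\[
|F_{n-2}|\,u_{n-2}(aa_{n,i}x)\le|F_{n-2}|\big(h(x)+|u_{n-2}-h|(aa_{n,i}x)\big).
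\]
Apply \eqref{eq:markov} to this union, for each pair $(N,M)$. Since $\sum_M(M+1)M^{-4}<\infty$, for almost every $x$, all large $M$ and all $N\le M$ we have
\[
J_{I(N,M)}(x)\le J_{I(N',M')}(x)\le(M'-N')h(x)+\frac{2M}t\sum_{i=1}^tq_n(a_{n,i}x)+4\log M,
\]
where $q_n=A_{D_{n-1}}|u_{n-2}-h|$. The sequence $(q_n)$ is negligible by Lemmas~\ref{lem:un} and~\ref{lem:neg}(i). For $t\le L_n$, the average $\frac1t\sum_{i\le t}q_n(a_{n,i}x)$ tends to zero uniformly in $t$, by Lemma~\ref{lem:neg}(ii). For $t>L_n$ it is at most $2A_{D_n}q_n(x)$, which tends to zero by both parts of Lemma~\ref{lem:neg}.
\end{proof}

Let $\mathcal M=\{t|F_{n-1}|:n\ge1,\ 1\le t\le L_n/2\}$.

\begin{Lemma}\label{lem:lower}
For almost every $x$ we have $J_{I(0,M)}(x)\ge Mh(x)-o(M)$ as $M\to\infty$ in $\mathcal M$.
\end{Lemma}

\begin{proof}
Fix $n$, and abbreviate $F=F_{n-1}$, $b=b_n$ and $L=L_n$. Let $G_i=\bigcup_{j=1}^iFb^{-j}$, and define $\rho_i$ as in Lemma~\ref{lem:barron}. By \eqref{eq:basic} and telescoping,
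\begin{equation}\label{eq:tel}
J_{I(0,t|F|)}(x)=\sum_{i=0}^{t-1}(J_F-\rho_i)(b^ix)\qquad(1\le t\le L).
\end{equation}
The number $\int\rho_i$ is the mutual information of $\cP^F$ and $\cP^{G_i}$, so it is non-negative and non-decreasing in $i$. Integrate \eqref{eq:tel} for $t=L$, and use $H(\cP^{F_n})\le H(\cP^{FZ_n})+LH(\cP^F)$. This gives
\[
\frac L2\int\rho_{L/2}\le\sum_{i=0}^{L-1}\int\rho_i=LH(\cP^F)-H(\cP^{FZ_n})\le2L|F|(\bar u_{n-1}-\bar u_n).
\]
By Lemma~\ref{lem:barron}, the function $r_n=|F|^{-1}\max_{0\le i\le L/2}\rho_i$ satisfies
\[
\|r_n\|_1\le8(\bar u_{n-1}-\bar u_n)+4/|F_{n-1}|.
\]
These norms are summable, so $(|u_{n-1}-h|+r_n)$ is negligible. For $M=t|F_{n-1}|$ with $t\le L_n/2$, equation \eqref{eq:tel} gives
\[
\frac{J_{I(0,M)}(x)}M\ge h(x)-\frac1t\sum_{i=0}^{t-1}\big(|u_{n-1}-h|+r_n\big)(b_n^ix).
\]
Now apply Lemma~\ref{lem:neg}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
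Consecutive elements of $\mathcal M$ have ratio at most $4$. So for each $N$ we can choose $M\in\mathcal M$ with $N\le M\le4N$. By \eqref{eq:markov}, Borel--Cantelli, and Lemmas~\ref{lem:upper} and~\ref{lem:lower}, almost everywhere and for large $N$,
\[
J_{I(0,N)}\ge J_{I(0,M)}-J_{I(N,M)}-4\log M\ge Nh-o(N).
\]
Lemma~\ref{lem:upper} also gives $J_{I(0,N)}\le Nh+o(N)$. Hence $J_{I(0,N)}/N\to h$ almost everywhere.

Let $c_1,c_2,\dots$ be the finite or infinite list of elements missed by $(g_i')$. Define the enumeration $(g_i)$ by placing $c_j$ in position $2^j$ and filling the other positions with the $g_i'$ in order. It does not depend on the action or on $\cP$. Its first $N$ terms form a set $E_N=I(0,N-k)\cup\{c_1,\dots,c_k\}$ with $k\le\log_2N$. By \eqref{eq:markov} and Borel--Cantelli, almost everywhere and for large $N$,
\[
0\le J_{E_N}-J_{I(0,N-k)}\le\sum_{j\le k}J_{\{c_j\}}+4\log N\le k^2\sum_jj^{-2}J_{\{c_j\}}+4\log N.
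\]
The last series has finite integral. Therefore $J_{E_N}/N\to h$ almost everywhere.

Finally, by \eqref{eq:sub}, $J_{E_N}/N$ is at most $A_{E_N}\cJ(\cP)$ plus a function of $L^1$-norm at most $1/N$. The sequence is thus uniformly integrable, and it converges in $L^1$.
\end{proof}

\section{The free group}\label{sec:free}

\subsection{The horospherical relation}
We use the set-up of \cite{NP21}. Put $q=2r-1$. The boundary $\partial\FF_r$ is the space of infinite reduced words, and $\nu$ gives equal mass to all cylinders of a given length. Let $\cR_n$ relate the words which agree after the $n$-th letter. Its classes have $q^n$ elements, and $\cR=\bigcup_n\cR_n$ preserves $\nu$. The formula
\[
\alpha(\xi,\eta)=\xi_1\cdots\xi_n(\eta_1\cdots\eta_n)^{-1}\qquad((\xi,\eta)\in\cR_n)
\]
defines a class injective cocycle, and the horospherical ball is $B_{2n}^\eta=F_n(\eta)^{-1}$. So Theorem~\ref{thm:free}(i) is a case of Theorem~\ref{thm:A}, and Theorem~\ref{thm:free}(ii) is a case of Theorem~\ref{thm:B}.

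\subsection{Failure of mean convergence on the boundary}
We finish by showing that the hypothesis in Theorem~\ref{thm:A}(iii) cannot be omitted. Let $S_n$ be the sphere of radius $n$ in $\FF_2$. Tao \cite[Thm.~1.2]{Ta15} constructed a p.m.p.\ action of $\FF_2$ on a space $(X_0,\lambda_0)$ and a function $f\in L^1(X_0)$ with $\sup_n|A_{S_{2n}}f|=\infty$ almost everywhere.

\begin{Proposition}\label{prop:counter}
There are a p.m.p.\ action of $\FF_2$ and a partition of finite entropy such that, for the horospherical relation, $\sup_n\int U_n(x,\eta)\,d\nu(\eta)=\infty$ for almost every $x$.
\end{Proposition}

\begin{proof}
In Tao's example put $m=\lceil|f|\rceil$. Passing to the factor generated by $m$, we may assume that $X_0$ is standard. Let $X=X_0\times(\{0,1\}^\NN)^{\FF_2}$ be the product with the Bernoulli shift whose coordinates are sequences of independent fair bits. Let $\cP$ label a point $(x_0,\omega)$ by the word formed by the first $m(x_0)$ bits of $\omega(e)$. The entropy of $\cP$ is that of $m$ plus $\log2\int m\,d\lambda_0$. It is finite, because an integrable variable with non-negative integer values has finite entropy.

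The atom of $\cP^F$ containing $x=(x_0,\omega)$ prescribes $\sum_{g\in F}m(gx_0)$ independent bits. Hence
\[
J_F(x)\ge\log2\sum_{g\in F}m(gx_0).
\]
Choose $\eta$ with law $\nu$, and then $\xi$ uniformly in $\cR_n(\eta)$. Given $\eta_{n+1}$, their prefixes of length $n$ are independent and uniform among $q^n$ words. A given $g\in S_{2n}$ determines both prefixes and is compatible with $q-1$ of the $q+1$ values of $\eta_{n+1}$. So $\alpha(\xi,\eta)=g$ with probability
\[
\frac{q-1}{q+1}\,q^{-2n}=\frac{q-1}q\,|S_{2n}|^{-1}.
\]
With $q=3$ we obtain $\int U_n(x,\eta)\,d\nu(\eta)\ge\frac23\log2\cdot A_{S_{2n}}m(x_0)$, which is unbounded almost everywhere.
\end{proof}

\end{document}
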